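# Chi-square and normal inference for the multi-task Lasso beyond Frobenius consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study de-biased inference on a row-sparse $p\times T$ coefficient matrix from $n$ observations with Gaussian design. Bellec and Romon obtained normal and $\chi^2_T$ limits when $s(T+\log(p/s))/n\to0$, where $s$ is the row-sparsity. We show that the product $sT$ need not be small compared with $n$.

Suppose that $s\log(ep/s)\le c_0n$ for a small constant $c_0$. If $s/n\to0$, one additional term in the variance estimate gives asymptotically exact confidence intervals in every direction, for any number of tasks. If also $T\to\infty$ and $T/n\to0$, a new pivot gives asymptotically exact confidence ellipsoids in every direction. The noise is only required to be non-degenerate and independent of the design.

For well-conditioned noise, the ellipsoids remain exact when $s$ is proportional to $n$ and the design covariance is unknown, provided that the relevant column of the precision matrix is sparse. We also confirm the conjecture of Bellec and Romon that their condition $\min(T^2,\log^8p)/n\to0$ is unnecessary. Their ellipsoid is exact for $T=o(n^{2/3})$, and this threshold is sharp.

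## 1. Introduction

### 1.1. Model

We observe $X\in\mathbb R^{n\times p}$ and $Y=XB^*+E\in\mathbb R^{n\times T}$. The columns of $Y$ correspond to $T$ tasks, and $B^*$ has at most $s$ nonzero rows. The multi-task Lasso is
$$
\hat B\in\arg\min_{B}\ \tfrac12\|Y-XB\|_F^2+\mu\|B\|_{2,1},\qquad \|B\|_{2,1}=\sum_{j=1}^p\|B^\top e_j\| .
$$
In the normalization of [2], $\mu=nT\lambda$.

Let $\Sigma$ be the covariance of the rows of $X$, and fix a direction $a\in\mathbb R^p$ with $\|\Sigma^{-1/2}a\|=1$. The target is $\theta^*=B^{*\top}a\in\mathbb R^T$. When $a\propto e_j$, it is a multiple of the $j$-th row of $B^*$. Throughout,
$$
F=Y-X\hat B,\quad \Gamma=F^\top F,\quad H=\hat B-B^*,\quad h=H^\top a,\quad z=X\Sigma^{-1}a,\quad L=\log(p/s).
$$

### 1.2. Inference with many tasks

Bellec and Romon [2] introduced the interaction matrix $\hat A\in\mathbb R^{T\times T}$, recalled in Section 2. It defines the de-biased estimate and the vector
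$$
\hat\theta=\hat B^\top a+(nI_T-\hat A)^{-1}F^\top z,\qquad \xi=(nI_T-\hat A)(\hat\theta-\theta^*)=F^\top z+(nI_T-\hat A)h .
$$
For i.i.d. Gaussian noise they obtained exact confidence intervals and an exact confidence ball under
$$
s(T+L)/n\to0. \tag{1.1}
$$
Here and below, "exact" means that the coverage converges to its nominal value.

The region that was more robust to large sparsity in their simulations is an ellipsoid based on $(1-T/n)\|\Gamma^{-1/2}\xi\|^2$. They proved its validity under the further condition
$$
\min(T^2,\log^8p)/n\to0, \tag{1.2}
$$
which they conjectured to be an artefact of the proof. They proved its exactness under $T^2/n+\sqrt T\,s(T+L)/n\to0$.

Condition (1.1) makes $\|H\|_F$ negligible, so that the residuals can be replaced by the noise. It also means that every additional task reduces the admissible sparsity. We work without this replacement. For example, our results cover $s=T=n^{0.9}$ with $p$ polynomial in $n$.

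### 1.3. Asymptotics and assumptions

All quantities may depend on $n$, except $C_{\min},C_{\max},\eta,c_0,C_0$ and the level $\alpha\in(0,1)$.

**Assumption 1.1.**

1. The rows of $X$ are i.i.d. $\mathcal N(0,\Sigma)$, and the spectrum of $\Sigma$ lies in $[C_{\min},C_{\max}]\subset(0,\infty)$.
2. We have $n\le p$, $1\le s\le p$ and $s\log(ep/s)\le c_0n$. The constant $c_0>0$ is sufficiently small in terms of $(C_{\min},C_{\max},\eta)$.
3. The matrix $E$ is deterministic, $\mu>0$, and for a constant $\eta>0$,
$$
\mu\ge(1+\eta)\mu_0,\qquad \mu_0=\max_j\Sigma_{jj}^{1/2}\big(\|E\|_F+\sqrt{2L}\,\|E\|_{op}\big).
$$

Some results also need well-conditioned noise.

**Assumption 1.2.** We have $T/n\to0$. For some $\sigma>0$, the $T$ singular values of $E$ lie in $[\sigma\sqrt n/C_0,\,C_0\sigma\sqrt n]$, and $\mu^2\le C_0\sigma^2n(T+L)$.

By conditioning, the results apply to any random $E$ that is independent of $X$ and meets the stated conditions with probability tending to one.

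We call *Gaussian setting* the setting of [2]. There $E$ has i.i.d. $\mathcal N(0,\sigma^2)$ entries and, for constants $\eta_1,\eta_2>0$,
$$
\mu=(1+\eta_1)(1+\eta_2)\max_j\Sigma_{jj}^{1/2}\,\sigma\sqrt n\,(\sqrt T+\sqrt{2L}).
$$
In this setting $\|E\|_F=(1+o_P(1))\sigma\sqrt{nT}$ and $\|E\|_{op}\le(1+o_P(1))\sigma(\sqrt n+\sqrt T)$. Since $L\le c_0n$, part 3 of Assumption 1.1 holds for every $T$, with $\eta=\eta_2$, once $2c_0<\eta_1^2$. Assumption 1.2 holds when $T/n\to0$.

### 1.4. Related literature

De-biasing of the Lasso goes back to [10, 20, 22]; see [21] for a recent treatment of heavy tails. These works need $s=o(\sqrt n)$, as do the extensions to groups and tasks in [8, 14]. Estimation bounds for the multi-task Lasso are given in [13].

For $T=1$ and Gaussian design, Bellec and Zhang [4] proved asymptotic normality in every direction when $sL/n\to0$. When $s\asymp n$, they proved it for most directions [5], and proposed the second-order variance on which Section 3 builds. The results of [7, 11] on the de-biased Lasso in that regime concern averages over coordinates, or most coordinates. For known $\Sigma$, finite-sample tests of a given value of $\theta^*$ can be obtained by refitting under the null [7, 12]. The regions below use a single fit.

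The closest work is [2]. Its interaction matrix was later used by Tan, Romon and Bellec [18] to estimate the noise covariance and the generalization error when $p=O(n)$. We know of no normal or chi-square limit for the de-biased multi-task Lasso outside (1.1).

Our proofs use Ramer's change of variables [16]. Related tools for Gaussian divergences are the rotation theorem of Üstünel and Zakai [19] and the moment identities of Privault [15]. Differentiation in $z$, combined with the second-order Stein formula [3], is the method of [2, 5].

### 1.5. Contributions

Under Assumption 1.1 we prove the following.

1. **Intervals.** If $s/n\to0$, exact intervals are available in every direction and for every $T$ (Theorem 3.1). For $T=1$ the condition $s/n\to0$ can be dropped. The studentization of [2] can fail as soon as $sT/n$ stays away from zero (Proposition 3.2).
2. **Ellipsoids.** A new pivot has a $\chi^2_T$ approximation for $T=o(n)$ (Theorem 4.1). In the Gaussian setting it suffices that $s(T+L)/(nT)\to0$, which is (1.1) divided by $T$. When $s\asymp n$, the number of exceptional rows grows arbitrarily slowly (Proposition 4.2).
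3. **The ellipsoid of [2].** It is valid without (1.2). It is exact for $T=o(n^{2/3})$, and not in general beyond (Theorem 4.3).
4. **Unknown $\Sigma$.** In the Gaussian setting, the sparsity condition of [2] on $\Sigma^{-1}e_j$ suffices for exact ellipsoids. Neither (1.1) nor (1.2) is needed (Theorem 4.4).

Some cases are not settled here. When $s\asymp n$, we do not obtain intervals for $T\ge2$, nor ellipsoids in directions with $\|h\|^2\asymp\sigma^2T$. We do not treat ellipsoids for $T\gtrsim n$.

### 1.6. Organization

Section 2 gives the interaction matrix and the derivative of the residuals. Sections 3 and 4 treat intervals and ellipsoids. All proofs are in the supplement, which opens with an outline.

### 1.7. Notation

The norms $\|\cdot\|$, $\|\cdot\|_{op}$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the Euclidean, operator, Frobenius and nuclear norms. The entrywise product is $\circ$, and $D(v)$ is the diagonal matrix with diagonal $v$. We write $x_j=Xe_j$, and $P^\perp=I-P$ for a projection $P$. The $(1-\alpha)$-quantiles of $\mathcal N(0,1)$ and $\chi^2_T$ are $u_\alpha$ and $q_{T,\alpha}$.

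Constants $c,C$ depend only on $(C_{\min},C_{\max},\eta)$, and also on $C_0$ in bounds that use Assumption 1.2. They never depend on $c_0$.

## 2. The interaction matrix and the derivative of the residuals

Let $\hat S$ be the set of nonzero rows of $\hat B$, with $\hat s=|\hat S|$. Let $X_{\hat S}$, $a_{\hat S}$ and $\hat B_{\hat S}$ be the corresponding submatrices. Write $\hat B_{\hat S}=\mu D(\omega)U$, where $U\in\mathbb R^{\hat s\times T}$ has unit rows and $\omega$ has positive entries. The KKT conditions are
$$
X_{\hat S}^\top F=\mu U,\qquad \max_j\|F^\top x_j\|\le\mu. \tag{2.1}
$$
Define
$$
R=\big(I_n+X_{\hat S}D(\omega)X_{\hat S}^\top\big)^{-1},\quad M=(X_{\hat S}^\top RX_{\hat S})\circ(UU^\top),\quad w=X_{\hat S}(X_{\hat S}^\top X_{\hat S})^{-1}a_{\hat S}.
$$
Then $F=RY$, which is the familiar weighted-ridge form of the estimator [1]. The interaction matrix is
$$
\hat A=\operatorname{Tr}(I_n-R)\,I_T+U^\top A_0U,\qquad A_0=M^{-1}\circ(X_{\hat S}^\top R^2X_{\hat S}). \tag{2.2}
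$$
For $\theta\in\mathbb R^T$ put $h_\theta=\hat B^\top a-\theta$. For $i\le n$, define the observable matrix
$$
\begin{aligned}
\dot F_i(\theta)&=-Re_ih_\theta^\top-(I_n-R)w\,e_i^\top F+RX_{\hat S}D(\nu_i)U,\\
\nu_i&=M^{-1}\big[D(Uh_\theta)X_{\hat S}^\top R-D(X_{\hat S}^\top Rw)UF^\top\big]e_i .
\end{aligned}\tag{2.3}
$$
If $\hat S$ is empty, then $R=I_n$ and the terms containing $U$ or $w$ vanish.

Lemmas B.1 and B.2 show that these objects are well defined with probability tending to one, and that (2.2) agrees with the definition in [2]. They also show that $\dot F_i(\theta^*)=\partial F/\partial z_i$ when $E$ and $X-za^\top$ are held fixed.

## 3. Asymptotic normality and confidence intervals

**Theorem 3.1.** *Let Assumption 1.1 hold, and suppose that $s/n\to0$ or that $T=1$. Let $b\in\mathbb R^T$ be deterministic with $Eb\ne0$, and put $r=F(I_T-\hat A/n)^{-1}b$. Then*
$$
\frac{n\,b^\top(\hat\theta-\theta^*)}{\hat v}\ \xrightarrow{d}\ \mathcal N(0,1),\qquad \hat v^2=\|r\|^2+\frac{(z^\top r)^2}{n-\hat s}.
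$$

Thus $b^\top\hat\theta\pm u_{\alpha/2}\hat v/n$ is an exact interval for $a^\top B^*b$. The number of tasks may exceed $n$.

The proof gives $\hat v\le C\|Fb\|$. In the Gaussian setting $\|F\|_F^2=O_P(\sigma^2nT)$. The root mean square length of the intervals for $b=e_1,\dots,e_T$ is therefore $O_P(\sigma/\sqrt n)$.

Theorem 3.1 of [2] has the same numerator, with denominator $\|r\|$. The additional term cannot be omitted when $sT\gtrsim n$.

**Proposition 3.2.** *Consider the Gaussian setting with $\Sigma=I_p$ and $n\le p$. Suppose that $s\log(ep/s)=o(n)$, $\log p=o(\min(n,T))$ and $\liminf sT/n>0$. Then there are $B^*$, $a$ and a constant $\vartheta>0$ such that, for $b=e_1$,*
$$
\frac{n\,b^\top(\hat\theta-\theta^*)}{\|r\|}\ \xrightarrow{d}\ \mathcal N\Big(0,\,1+\frac{\vartheta^2}{1+\vartheta^2}\Big).
$$

Both results are proved in Appendix D.

## 4. Confidence ellipsoids

### 4.1. Known $\Sigma$

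Let $P=F\Gamma^{-1}F^\top$ be the projection onto the column space of the residuals. Define
$$
\dot P_i(\theta)=P^\perp\dot F_i(\theta)\Gamma^{-1}F^\top+F\Gamma^{-1}\dot F_i(\theta)^\top P^\perp,
$$
$$
\zeta(\theta)=Pz-\sum_{i=1}^n\dot P_i(\theta)e_i,\qquad
\mathcal Q(\theta)=\|\zeta(\theta)\|^2-\sum_{i,l=1}^ne_l^\top\dot P_i(\theta)\dot P_l(\theta)e_i .
$$
Since (2.3) is affine in $\theta$, the function $\mathcal Q$ is a quadratic polynomial with observable coefficients. The confidence region is $\mathcal E_\alpha=\{\theta:\mathcal Q(\theta)\le q_{T,\alpha}\}$.

**Theorem 4.1.** *Let Assumption 1.1 hold, with $T/n\to0$ and $\operatorname{rank}E=T$. Suppose that one of the following holds:*

*(i) $s/n\to0$ and $T\to\infty$;*

*(ii) Assumption 1.2 holds and $\|h\|^2=o_P(\sigma^2T)$.*

*Then there is a chi-square variable $\chi^2_T$ with $T$ degrees of freedom such that*
$$
\mathcal Q(\theta^*)=\chi^2_T+o_P(\sqrt T),\qquad\text{and}\qquad \mathbb P(\theta^*\in\mathcal E_\alpha)\to1-\alpha. \tag{4.1}
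$$
*Moreover, there is an observable $\tilde\theta$ such that, uniformly in $\theta$,*
$$
\mathcal Q(\theta)=\Big(1+O\big(\sqrt{s/n}+T/n\big)\Big)\,n^2\|\Gamma^{-1/2}(\theta-\tilde\theta)\|^2+o_P(T). \tag{4.2}
$$
*In particular, $\mathcal E_\alpha$ is a nonempty bounded ellipsoid with probability tending to one.*

Case (i) puts no restriction on the condition number of $E$. Case (ii) asks only that $\theta^*$ be estimated consistently on average over the tasks. The next result gives sufficient conditions for this.

**Proposition 4.2.** *Let Assumptions 1.1 and 1.2 hold.*

*(a) Condition (ii) holds if $\min\{s,\|\Sigma^{-1}a\|_1^2\}\,(T+L)/(nT)\to0$.*

*(b) For any $k_n\to\infty$, there are deterministic sets of at most $k_n$ indices such that (ii) holds for $a\propto e_j$, along every sequence of indices $j$ outside these sets.*

In the Gaussian setting with $s(T+L)/(nT)\to0$, we have $\|F\|_F^2=(1+o_P(1))\sigma^2nT$. By (4.2), the root mean square semi-axis of $\mathcal E_\alpha$ is then $(1+o_P(1))\sigma\sqrt{q_{T,\alpha}/n}$. This equals the radius obtained in [2] under (1.1).

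### 4.2. Removing the additional assumption (1.2)

The ellipsoid of [2, Section 4.1] contains $\theta^*$ exactly when $(1-T/n)\|\Gamma^{-1/2}\xi\|^2\le q_{T,\alpha}$.

**Theorem 4.3.** *Let Assumptions 1.1 and 1.2 hold, with $s(\sqrt T+L)/n\to0$. Then*
$$
(1-T/n)\|\Gamma^{-1/2}\xi\|^2=\chi^2_T-\Delta+o_P(\sqrt T),\qquad 0\le\Delta=O_P(T^2/n).
$$
*Hence the coverage of that ellipsoid is at least $1-\alpha-o(1)$, and it tends to $1-\alpha$ if $T=o(n^{2/3})$.*

*Conversely, consider the Gaussian setting with $B^*=0$, $\Sigma=I_p$, $\log p=o(T)$ and $T=o(n)$. If $T^{3/2}/n\to\ell\in(0,\infty]$, the coverage tends to $\mathbb P(\mathcal N(0,1)\le u_\alpha+\ell/\sqrt2)>1-\alpha$.*

The hypotheses of the first part follow from the main assumption of [2], so this proves the conjecture on (1.2). Theorem 4.1, Proposition 4.2 and Theorem 4.3 are proved in Appendix E.

### 4.3. Unknown $\Sigma$

Let $m=\Sigma^{-1}e_j$, $\tau=m_j^{-1/2}$ and $a=\tau e_j$. Given an estimate $\hat m$, put $\hat\tau=\hat m_j^{-1/2}$. The *plug-in pivots* are obtained by replacing $(a,z,\theta^*)$ with $(\hat\tau e_j,\ \hat\tau X\hat m,\ \hat\tau B^{*\top}e_j)$. Their only unknown is the $j$-th row of $B^*$.

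**Theorem 4.4.** *Let Assumptions 1.1 and 1.2 hold, and suppose that $\sqrt{T+L}\,\|\hat m-m\|_1=o_P(1)$. Then Theorem 3.1, display (4.1) and the first part of Theorem 4.3 hold for the plug-in pivots, under their respective hypotheses.*

*In particular, let $s_\Omega=\|m\|_0$ and suppose that $\|\hat m-m\|_1=O_P(s_\Omega\sqrt{\log(p)/n})$. Then the plug-in version of $\mathcal E_\alpha$ is exact whenever*
$$
s_\Omega\sqrt{(T+L)\log(p)/n}\to0. \tag{4.3}
$$

The nodewise Lasso and the nodewise scaled Lasso attain this $\ell_1$ rate for Gaussian designs with bounded spectrum when $s_\Omega\log(p)/n\to0$ [17, 20]. Condition (4.3) is the first of the two alternative conditions in [2], where it is imposed in addition to (1.1). The second alternative there already implies (1.1), and we do not revisit it. The proof is in Appendix F.

## References

[1] A. Argyriou, T. Evgeniou and M. Pontil. Convex multi-task feature learning. *Mach. Learn.* 73, 2008.

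[2] P. C. Bellec and G. Romon. Chi-square and normal inference in high-dimensional multi-task regression. arXiv:2107.07828, 2021.

[3] P. C. Bellec and C.-H. Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* 49, 2021.

[4] P. C. Bellec and C.-H. Zhang. De-biasing the lasso with degrees-of-freedom adjustment. *Bernoulli* 28, 2022.

[5] P. C. Bellec and C.-H. Zhang. Debiasing convex regularized estimators and interval estimation in linear models. *Ann. Statist.* 51, 2023.

[6] P. J. Bickel, Y. Ritov and A. B. Tsybakov. Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* 37, 2009.

[7] M. Celentano, A. Montanari and Y. Wei. The Lasso with general Gaussian designs with applications to hypothesis testing. *Ann. Statist.* 51, 2023.

[8] J.-A. Chevalier, A. Gramfort, J. Salmon and B. Thirion. Statistical control for spatio-temporal MEG/EEG source imaging with desparsified multi-task Lasso. *NeurIPS*, 2020.

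[9] K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces* I, 2001.

[10] A. Javanmard and A. Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15, 2014.

[11] J. Liu. Stability of a generalized debiased Lasso with applications to resampling-based variable selection. arXiv:2405.03063, 2024.

[12] M. Liu, E. Katsevich, L. Janson and A. Ramdas. Fast and powerful conditional randomization testing via distillation. *Biometrika* 109, 2022.

[13] K. Lounici, M. Pontil, S. van de Geer and A. B. Tsybakov. Oracle inequalities and optimal inference under group sparsity. *Ann. Statist.* 39, 2011.

[14] R. Mitra and C.-H. Zhang. The benefit of group sparsity in group inference with de-biased scaled group Lasso. *Electron. J. Stat.* 10, 2016.

[15] N. Privault. Moment identities for Skorohod integrals on the Wiener space and applications. *Electron. Commun. Probab.* 14, 2009.

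[16] R. Ramer. On nonlinear transformations of Gaussian measures. *J. Funct. Anal.* 15, 1974.

[17] T. Sun and C.-H. Zhang. Sparse matrix inversion with scaled Lasso. *J. Mach. Learn. Res.* 14, 2013.

[18] K. Tan, G. Romon and P. C. Bellec. Noise covariance estimation in multi-task high-dimensional linear models. arXiv:2206.07256, 2022.

[19] A. S. Üstünel and M. Zakai. Random rotations of the Wiener path. *Probab. Theory Related Fields* 103, 1995.

[20] S. van de Geer, P. Bühlmann, Y. Ritov and R. Dezeure. On asymptotically optimal confidence regions and tests for high-dimensional models. *Ann. Statist.* 42, 2014.

[21] L. Voltarelli and R. I. Oliveira. Debiasing the Lasso under weaker tail assumptions. arXiv:2608.04800, 2026.

[22] C.-H. Zhang and S. S. Zhang. Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Stat. Soc. B* 76, 2014.

# Supplement

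## A. Intuition

The vector $z$ is standard normal and independent of $X_0=X-za^\top$. We fix $X_0$ and regard all other quantities as functions of $z$. For a vector field $v$ with Jacobian $\nabla v$, and a symmetric matrix field $\Psi$, the Gaussian divergences are
$$
\delta(v)=z^\top v-\operatorname{Tr}\nabla v,\qquad \delta(\Psi)=\Psi z-\sum_i(\partial_i\Psi)e_i .
$$
They satisfy the product rule
$$
v^\top\delta(\Psi)=\delta(\Psi v)+\operatorname{Tr}(\Psi\nabla v). \tag{A.1}
$$
Up to a small term, $b^\top\xi=\delta(Fb)$. Also $\zeta(\theta^*)=\delta(P)$.

When $sT\gg n$, the vector $h$ can be much larger than the noise level. In the derivative of $Fb$, however, it appears only through $h^\top b$ or multiplied by $Ub$. Both quantities are controlled by $\|Fb\|$, the second through the KKT conditions. This bounds the derivative of $Fb$ relative to $\|Fb\|$, with no dependence on $T$.

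For the ellipsoid, we compare $\delta(P)$ with $\Pi z$, where the projection $\Pi$ does not depend on $z$. The squared error is only $o_P(T)$, whereas $\chi_T^2$ fluctuates on the scale $\sqrt T$. A fourth-moment identity shows that the double sum in $\mathcal Q$ compensates for this error up to $o_P(\sqrt T)$.

## B. Preliminaries

Let $\bar s=C_1s$, where the integer $C_1\ge1$ is chosen below. Let $\mathcal L\subset\mathbb R^n$ be a deterministic subspace of dimension $o(n)$, with projection $P_{\mathcal L}$. As in [2], put $\Xi^2=\sum_j(\|E^\top x_j\|-\mu_0)_+^2$.

Let $\Omega$ be the open set of designs for which $\|z\|<2\sqrt n$, $\Xi<\sqrt s\mu$, and every nonzero $2\bar s$-sparse vector $v$ satisfies
$$
\frac12<\frac{\|Xv\|}{\sqrt n\|\Sigma^{1/2}v\|}<2,\qquad \frac{\|P_{\mathcal L}Xv\|}{\sqrt n\|\Sigma^{1/2}v\|}<\frac14 . \tag{B.1}
$$
Set $\mathcal O=\{z:X_0+za^\top\in\Omega\}$ and
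$$
\chi(z)=\min\{1,(\operatorname{dist}(z,\mathcal O^c)-1)_+\}.
$$
The cutoff $\chi$ is 1-Lipschitz with compact support in $\mathcal O$. Its gradient vanishes almost everywhere on $\Omega_*=\{\chi=1\}$.

For a Lipschitz field $v$, the second-order Stein formula [3] states that
$$
\mathbb E\,\delta(v)^2=\mathbb E\big[\|v\|^2+\operatorname{Tr}((\nabla v)^2)\big].
$$
If $v$ is only locally Lipschitz on $\mathcal O$, we apply it to $\chi v$ and obtain
$$
\mathbb E\big[1_{\Omega_*}\delta(v)^2\big]\le3\,\mathbb E\big[1_\Omega(\|v\|^2+\|\nabla v\|_F^2)\big]. \tag{B.2}
$$
Put $\epsilon_0=\sqrt{s/n}+L^{-1/2}$. Since $p\ge n$, we have $\epsilon_0\to0$ whenever $s/n\to0$. Assumption 1.1 is in force in the three lemmas below.

**Lemma B.1.** *We have $\mathbb P(\Omega_*)\to1$. On $\Omega$, the estimator $\hat B$ is unique and locally Lipschitz in $z$, and*
$$
\hat s\le\bar s,\quad \sqrt n\|H\|_F+\|XH\|_F\le C\mu\sqrt{s/n},\quad \|F\|_F\le C\mu,\quad\|F\|_{op}\le C\epsilon_0\mu. \tag{B.3}
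$$
*Moreover, on $\Omega$, for every $b$ with $Eb\in\mathcal L$,*
$$
\|Fb\|^2\ge\tfrac12\|Eb\|^2+\tfrac n8(h^\top b)^2. \tag{B.4}
$$

To state the next lemma, let $\Lambda=n^{-1}I_{\hat s}+D(\omega)$, $Z=RX_{\hat S}\Lambda^{1/2}$ and $W=(\Lambda^{1/2}M\Lambda^{1/2})^{-1}$. For $b,d\in\mathbb R^T$, define
$$
\begin{aligned}
N(b,d)&=(b^\top d)(I_n-R)+ZD(Ub)WD(Ud)Z^\top,\\
K(b)&=(I_n-R)w(Fb)^\top+ZD(Ub)WD(Z^\top w)UF^\top .
\end{aligned}
$$
Let $P_{\hat S}$ be the projection onto the columns of $X_{\hat S}$. Then $0\preceq I_n-R\preceq P_{\hat S}$ and $P_{\hat S}Z=Z$. In particular, $N(b,d)$ has rank at most $\hat s$.

**Lemma B.2.** *On $\Omega$, the matrix $M$ is invertible and*
$$
\|Z\|_{op}+\|W\|_{op}+\|A_0\|_{op}\le C,\qquad\|w\|\le C/\sqrt n,\qquad\|\hat A\|_{op}\le Cs.
$$
*The matrix (2.2) is the interaction matrix of [2], and $b^\top\hat Ad=\operatorname{Tr}N(b,d)$.*

*Almost everywhere on $\Omega$, the derivative $\partial_iF$ equals $\dot F_i:=\dot F_i(\theta^*)$. The Jacobian of $Fb$ and the derivative of $h$ are*
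$$
J(b)=-(h^\top b)I_n+N(b,h)-K(b),\qquad \partial_ih=-\dot F_i^\top w-w_ih. \tag{B.5}
$$
*Consequently $\delta(Fb)=b^\top\xi+\operatorname{Tr}K(b)$.*

**Lemma B.3.** *On $\Omega$, for all $b,d\in\mathbb R^T$,*
$$
\|Ub\|\le C\sqrt n\,\|Fb\|/\mu,\qquad \|N(b,d)\|_F\le\sqrt{\hat s}\,|b^\top d|+C\|Ub\|\|d\|, \tag{B.6}
$$
$$
\|K(b)\|_*\le\frac C{\sqrt n}\Big(\|Fb\|+\min\big\{\|Ub\|\|F\|_{op},\,\|b\|\|F\|_F\big\}\Big)\le C\epsilon_0\|Fb\|. \tag{B.7}
$$
*Furthermore, $\|\xi\|=O_P(\mu)$.*

**Proof of Lemma B.1.** *Bounds on $\Omega$.* This part follows the standard arguments of [6, 13]. Let $\eta'=\eta/(1+\eta)$. For any minimizer, the KKT conditions give
$$
\langle X^\top F,H\rangle\ge\mu(\|\hat B\|_{2,1}-\|B^*\|_{2,1})\ge\mu(\|H\|_{2,1}-2\sqrt s\|H\|_F).
$$
Also $\langle X^\top E,H\rangle\le\Xi\|H\|_F+\mu_0\|H\|_{2,1}$. Therefore
$$
\|XH\|_F^2+\eta'\mu\|H\|_{2,1}\le3\sqrt s\,\mu\|H\|_F. \tag{B.8}
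$$
Sort the rows of $H$ by decreasing norm and split them into blocks $H_0,H_1,\dots$ of $\bar s$ rows. Then
$$
\sum_{l\ge1}\|H_l\|_F\le\frac{\|H\|_{2,1}}{\sqrt{\bar s}}\le\frac{3\|H\|_F}{\eta'\sqrt{C_1}}.
$$
Apply (B.1) to each column of each block. For $C_1$ large this gives $\|XH\|_F\ge\frac14\sqrt{nC_{\min}}\|H\|_F$. Together with (B.8), it proves the second bound in (B.3), with a constant independent of $C_1$. The bounds on $F=E-XH$ follow from the definition of $\mu_0$.

Suppose that $\|F^\top x_j\|=\mu$ for all $j$ in a set $S'$ of size $\bar s$. Then
$$
\eta'\mu\sqrt{\bar s}\le\Xi+\|X_{S'}^\top XH\|_F\le C\sqrt s\,\mu,
$$
with $C$ independent of $C_1$. This is impossible for $C_1$ large, and we fix such a $C_1$. All minimizers have the same residual, so they are supported on one set of fewer than $\bar s$ rows. By (B.1), they coincide.

For $X,X'\in\Omega$ with errors $H,H'$, monotonicity of the subdifferential gives
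$$
\|X(H-H')\|_F^2\le\big\langle(X-X')^\top E-(X^\top X-X'^\top X')H',\,H-H'\big\rangle .
$$
The left side is at least $cn\|H-H'\|_F^2$, which proves the local Lipschitz property.

If $Eb\in\mathcal L$, then (B.1) gives $|(Eb)^\top XHb|\le\frac12\|Eb\|\|XHb\|$. Hence $\|Fb\|^2\ge\frac12(\|Eb\|^2+\|XHb\|^2)$. Since $|h^\top b|\le\|\Sigma^{1/2}Hb\|$, we obtain (B.4).

*Probability of $\Omega_*$.* For a standard Gaussian $k\times l$ matrix $G$, with probability at least $1-2e^{-x^2/2}$, every unit vector $v$ satisfies $|\|Gv\|-\sqrt k|\le\sqrt l+x$ [9, Theorem II.13]. There are at most $e^{2C_1c_0n}$ supports of size $2\bar s$. Take $x=\sqrt n/16$ and $c_0$ small. With probability tending to one, the two ratios in (B.1) lie in $[3/4,5/4]$ and $[0,1/8]$, and $\|z\|\le\frac32\sqrt n$.

Let $\ell=\max_j\Sigma_{jj}^{1/2}\|E\|_{op}$. Gaussian concentration of $\|E^\top x_j\|$ gives
$$
\mathbb E\,\Xi^2\le p\ell^2\int_0^\infty2x\,e^{-(x+\sqrt{2L})^2/2}dx\le2s\ell^2\le s\mu^2/L .
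$$
We may assume $c_0\le e^{-4}$. Then $L\ge4$ and $\mathbb E\,\Xi\le\sqrt s\mu/2$.

The variable $\Xi$ is a $C\ell$-Lipschitz function of $X\Sigma^{-1/2}$. Moreover $\ell=o(\sqrt s\mu)$, because $sL\ge\frac45s\log(ep/s)\ge\frac45\log(ep)\to\infty$. Thus $\Xi\le\frac34\sqrt s\mu$ with probability tending to one.

Moving $z$ by at most 2 changes the ratios in (B.1) by at most $2/\sqrt n$, and changes $\Xi$ by at most $C\ell$. The margins above therefore imply $\chi=1$ for large $n$. ∎

**Proof of Lemma B.2.** The eigenvalues of $X_{\hat S}^\top X_{\hat S}$ are of order $n$, which bounds $w$. The identity
$$
X_{\hat S}^\top RX_{\hat S}=\big((X_{\hat S}^\top X_{\hat S})^{-1}+D(\omega)\big)^{-1}
$$
then shows that $c\Lambda^{-1}\preceq X_{\hat S}^\top RX_{\hat S}\preceq C\Lambda^{-1}$. Since $R^2\preceq R$, we get $\|Z\|_{op}\le C$.

The matrix $UU^\top$ is positive semi-definite with unit diagonal. The Schur product theorem gives $M\succeq c\Lambda^{-1}$, so $\|W\|_{op}\le C$.

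Diagonal matrices commute, so $x^\top A_0y=\operatorname{Tr}(ZD(x)WD(y)Z^\top)$ for all $x,y$. This gives $\|A_0\|_{op}\le C$ and $b^\top\hat Ad=\operatorname{Tr}N(b,d)$. As $\|U\|_{op}^2\le\hat s$, it also gives $\|\hat A\|_{op}\le Cs$.

By Rademacher's theorem, $\hat B$ is differentiable almost everywhere. The derivative of each row vanishes almost everywhere on the set where that row is zero. At a point with these properties, let dots denote $\partial_i$, and let $\nu$ be the derivative of the vector of nonzero row norms. Then
$$
\dot B_{\hat S}=D(\nu)U+\mu D(\omega)\dot U,\qquad\operatorname{diag}(\dot UU^\top)=0 .
$$
The equality in (2.1) persists locally for these rows, and $a_{\hat S}=X_{\hat S}^\top w$. Differentiating gives
$$
\dot F=-e_ih^\top-X_{\hat S}\dot B_{\hat S},\qquad X_{\hat S}^\top(we_i^\top F+\dot F)=\mu\dot U. \tag{B.9}
$$
Eliminating $\dot B_{\hat S}$ and $\dot U$, we find
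$$
we_i^\top F+\dot F=R\big(we_i^\top F-e_ih^\top-X_{\hat S}D(\nu)U\big).
$$
Multiply by $X_{\hat S}^\top$ on the left and $U^\top$ on the right, and take the diagonal. The left side vanishes, so
$$
M\nu=D(X_{\hat S}^\top Rw)UF^\top e_i-D(Uh)X_{\hat S}^\top Re_i .
$$
This proves (2.3), with $\nu_i=-\nu$, and hence the formula for $J(b)$. The formula for $\partial_ih=(X_{\hat S}\dot B_{\hat S})^\top w$ follows from (B.9).

In [2], $b^\top\hat Ad$ is defined as $\sum_ie_i^\top X_{\hat S}\dot B_{\hat S}b$, where $\dot B_{\hat S}$ solves
$$
X_{\hat S}^\top X_{\hat S}\dot B_{\hat S}+\mu\dot U=X_{\hat S}^\top e_id^\top .
$$
This is (B.9) with $(w,h)$ replaced by $(0,-d)$. Its solution satisfies $X_{\hat S}\dot B_{\hat S}b=N(b,d)e_i$, so the two definitions agree. ∎

**Proof of Lemma B.3.** The bound on $Ub$ follows from $\mu Ub=X_{\hat S}^\top Fb$. Since $U$ has unit rows,
$$
\|D(Ub)\|_F=\|Ub\|,\qquad\|D(Ub)\|_{op}\le\|b\|,\qquad\|D(y)U\|_F=\|y\| .
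$$
These facts and $\|AB\|_*\le\|A\|_F\|B\|_F$ give the bounds on $N$ and $K$. The last inequality in (B.7) uses (B.3).

It follows that $\|J(b)\|_F\le C(\sqrt n|h^\top b|+\|Fb\|)$, and so $\sum_t\|J(e_t)\|_F^2\le C\mu^2$. By (B.2), $\sum_t\delta(Fe_t)^2=O_P(\mu^2)$. Finally $|\operatorname{Tr}K(b)|\le C\mu\|b\|$, so $\|\xi\|=O_P(\mu)$. ∎

## C. Limit theorems for Gaussian divergences

Fields in this section may depend on $X_0$. The identities are applied conditionally on it.

Let $v$ be bounded and Lipschitz, and let $|\tau|\operatorname{Lip}(v)<1$. The map $z\mapsto z-\tau v(z)$ is a bi-Lipschitz bijection with positive Jacobian determinant. A change of variables gives
$$
\mathbb E\big[e^{\tau z^\top v-\tau^2\|v\|^2/2}\det(I-\tau\nabla v)\big]=1 .
$$
Expanding the logarithm of the determinant yields the finite-dimensional Ramer formula [16]:
$$
\mathbb E\exp\Big(\tau\delta(v)-\frac{\tau^2}2\|v\|^2-\sum_{k\ge2}\frac{\tau^k}k\operatorname{Tr}\big((\nabla v)^k\big)\Big)=1. \tag{C.1}
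$$

**Lemma C.1.** *Let $v=v_n$ be Lipschitz fields with $\|v\|+\|\nabla v\|_F\le C$. If $\|\nabla v\|_{op}=o_P(1)$ and $\|v\|^2+\operatorname{Tr}((\nabla v)^2)=1+o_P(1)$, then $\delta(v)\xrightarrow{d}\mathcal N(0,1)$.*

**Proof.** Write (C.1) as $\mathbb E\,e^{\tau\delta(v)-R_\tau}=1$. For $|\tau|\le1/(2C)$, the variable $R_\tau$ is uniformly bounded and tends to $\tau^2/2$ in probability. In particular $\mathbb E\,e^{\tau\delta(v)}$ is bounded. For $|\tau|\le1/(4C)$, the Cauchy–Schwarz inequality gives
$$
\big|\mathbb E\,e^{\tau\delta(v)-\tau^2/2}-1\big|^2\le\mathbb E\,e^{2\tau\delta(v)}\ \mathbb E\big(e^{-\tau^2/2}-e^{-R_\tau}\big)^2\to0 .
$$
The moment generating functions thus converge near zero, which proves the claim. ∎

For a symmetric matrix field $\Psi$, define
$$
G_\Psi=\sum_i(\partial_i\Psi)^2,\qquad\kappa_\Psi=\sum_{i,l}e_l^\top(\partial_i\Psi)(\partial_l\Psi)e_i .
$$
The Cauchy–Schwarz inequality gives $|\kappa_\Psi|\le\operatorname{Tr}G_\Psi$.

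**Lemma C.2.** *Let $\Psi$ be Lipschitz with $\|\Psi\|_{op}+\|G_\Psi\|_{op}\le C$. Then, for a constant $C'$ depending only on $C$,*
$$
\mathbb E\|\delta(\Psi)\|^2+\mathbb E\big(\|\delta(\Psi)\|^2-\|\Psi\|_F^2-\kappa_\Psi\big)^2\le C'\,\mathbb E\big[\|\Psi\|_F^2+\operatorname{Tr}G_\Psi\big].
$$

**Proof.** For small complex $\tau$, the integrand in (C.1) is analytic and dominated by a multiple of $e^{\|z\|}$. Its coefficient of $\tau^4$ therefore has mean zero. With $\mathsf v=\|v\|^2+\operatorname{Tr}((\nabla v)^2)$, this reads
$$
\mathbb E\Big[\delta(v)^4-6\delta(v)^2\mathsf v+3\mathsf v^2-8\delta(v)\operatorname{Tr}\big((\nabla v)^3\big)-6\operatorname{Tr}\big((\nabla v)^4\big)\Big]=0. \tag{C.2}
$$
Let $\psi=\delta(\Psi)$. Let $A_y$ be the matrix with columns $(\partial_i\Psi)y$, and write $A_k=A_{e_k}$. Put
$$
S=\sum_kA_k^2,\qquad V=\Psi^2+\big(\operatorname{Tr}(A_kA_l)\big)_{k,l}.
$$
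Then $\operatorname{Tr}V=\|\Psi\|_F^2+\kappa_\Psi$. The second-order Stein formula gives $\mathbb E\|\psi\|^2=\mathbb E\operatorname{Tr}V$, which bounds the first term of the lemma.

Apply (C.2) to $v=\Psi g$. For this field, $\delta(v)=\psi^\top g$, $\mathsf v=g^\top Vg$ and $\nabla v=A_g$. Average over an independent $g\sim\mathcal N(0,I_n)$ using Wick's formula, and divide by 3:
$$
\mathbb E\big(\|\psi\|^2-\operatorname{Tr}V\big)^2=\mathbb E\Big[4\psi^\top V\psi-2\|V\|_F^2+8\operatorname{Tr}(A_\psi S)+4\operatorname{Tr}(S^2)+2\sum_{k,l}\operatorname{Tr}\big((A_kA_l)^2\big)\Big].
$$
We have $\|A_y\|_F^2=y^\top G_\Psi y$ and $\sum_kA_kA_k^\top=G_\Psi$. The first identity gives $\psi^\top V\psi+\|A_\psi\|_F^2\le C'\|\psi\|^2$.

The matrix $S$ is the product of the block row $[A_1,\dots,A_n]$ and the corresponding block column. Hence $\|S\|_F^2\le\|G_\Psi\|_{op}\operatorname{Tr}G_\Psi$. Similarly,
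$$
\sum_{k,l}\|A_kA_l\|_F^2=\sum_k\operatorname{Tr}(A_kG_\Psi A_k^\top)\le\|G_\Psi\|_{op}\operatorname{Tr}G_\Psi .
$$
The right side of the averaged identity is thus at most $C'\,\mathbb E[\|\psi\|^2+\operatorname{Tr}G_\Psi]$. ∎

**Proposition C.3.** *Let $P$ be a locally Lipschitz map from $\mathcal O$ to the orthogonal projections of rank $T$, with $\|G_P\|_{op}\le C$. Put $\zeta=\delta(P)$. Then $\|\zeta\|^2=O_P(T)$. If moreover*
$$
\operatorname{Tr}G_P+\zeta^\top G_P\zeta=o_P(T), \tag{C.3}
$$
*then $\|\zeta\|^2-\kappa_P=\chi^2_T+o_P(\sqrt T)$.*

**Proof.** Differentiating $P^2=P$ gives $P^\perp\partial_iP=(\partial_iP)P$. It follows that $\operatorname{Tr}G_P=2\operatorname{Tr}(PG_P)\le CT$, and that
$$
\|P^\perp\zeta\|^2=-\sum_i\big((\partial_iP)\zeta\big)^\top Pe_i\le(T\,\zeta^\top G_P\zeta)^{1/2}. \tag{C.4}
$$
The field $\Phi=\chi P$ satisfies $\|G_\Phi\|_{op}\le C$ and $\operatorname{Tr}G_\Phi\le CT$. Almost everywhere on $\Omega_*$, it has the same value and derivative as $P$. Lemma C.2 gives $\|\zeta\|^2=O_P(T)$.

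Now assume (C.3). By bounded convergence, $\mathbb E\operatorname{Tr}G_\Phi=o(T)$. Let $\bar\Phi=\mathbb E[\Phi\mid X_0]$, and let $\Pi$ be a rank-$T$ projection closest to $\bar\Phi$ in Frobenius norm, chosen measurably. Since $\Pi$ is independent of $z$, the variable $\|\Pi z\|^2$ has the $\chi^2_T$ distribution.

Put $\Psi=\Phi-\Pi$. On $\Omega_*$ we have $\|\Psi\|_F\le2\|\Phi-\bar\Phi\|_F$, and everywhere $\|\Psi\|_F^2\le4T$. The Gaussian Poincaré inequality therefore gives $\mathbb E\|\Psi\|_F^2=o(T)$. By Lemma C.2, $\psi=\delta(\Psi)$ satisfies
$$
\|\psi\|^2=o_P(T),\qquad\|\psi\|^2=\|\Psi\|_F^2+\kappa_\Psi+o_P(\sqrt T).
$$
On $\Omega_*$ we have $\zeta=\Pi z+\psi$ and $\kappa_\Psi=\kappa_P$. Let $v=\Psi\Pi z$. By (A.1),
$$
\|\zeta\|^2-\kappa_P=\|\Pi z\|^2+2\delta(v)+\big[2\operatorname{Tr}(\Psi\Pi)+\|\Psi\|_F^2\big]+o_P(\sqrt T).
$$
The bracket equals $\|P\|_F^2-\|\Pi\|_F^2=0$.

It remains to bound $\delta(v)$. The field $v$ is Lipschitz, so
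$$
\mathbb E\,\delta(v)^2\le\mathbb E\big[\|v\|^2+2(\Pi z)^\top G_\Phi\Pi z\big]+2\,\mathbb E\|\Psi\|_F^2 .
$$
On $\Omega_*$ we have $\Pi z=\zeta-\psi$ and $v=-P^\perp(\zeta-\psi)$. By (C.3) and (C.4), the first integrand is $o_P(T)$. It is also at most $C\|\Pi z\|^2$, and $\|\Pi z\|^2/T$ is uniformly integrable. Hence $\mathbb E\,\delta(v)^2=o(T)$. ∎

## D. Proofs for asymptotic normality

**Proof of Theorem 3.1.** Take $\mathcal L=\operatorname{span}(Eb)$ and work on $\Omega$. Write $f=Fb$, $J=J(b)$ and $h_b=h^\top b$. By (B.4), $f\ne0$ and $\sqrt n|h_b|\le C\|f\|$.

Let $\epsilon=\epsilon_0$ in the case $s/n\to0$, and $\epsilon=n^{-1/2}$ in the case $T=1$. In both cases $n^{-1/2}\le\epsilon\to0$, and we claim that
$$
\|J+h_bP_{\hat S}^\perp\|_F+\|K(b)\|_*\le C\epsilon\|f\|. \tag{D.1}
$$
In the first case, this follows from (B.5)–(B.7), because $\|Ub\|\|h\|\le C\sqrt{s/n}\|f\|$. In the second, $\dot U=0$ in (B.9), which gives $N(b,h)=h_bP_{\hat S}$ and $K(b)=wf^\top$.

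*Step 1: a Lipschitz substitute for the variance.* Put $V=\|f\|^2+|h_b\,z^\top f|$ and $v=f/\sqrt V$. Then $\|f\|^2\le V\le C\|f\|^2$.

By (D.1), $\|J\|_{op}\le C\epsilon\|f\|$. By (B.5), $\nabla h_b=-(J+h_bI_n)^\top w$ has norm at most $C\epsilon\|f\|/\sqrt n$. Hence
$$
\|\nabla V\|\le2\|J^\top f\|+|z^\top f|\,\|\nabla h_b\|+|h_b|\,\|f+J^\top z\|\le C\epsilon V .
$$
So $\nabla v-J/\sqrt V$ has rank at most one and norm $O(\epsilon)$. It follows that $\|\nabla v\|_F\le C$, that $\|\nabla v\|_{op}\le C\epsilon$, and that
$$
\delta(v)=\frac{\delta(f)}{\sqrt V}+O(\epsilon)=\frac{b^\top\xi}{\sqrt V}+O(\epsilon),
$$
$$
\|v\|^2+\operatorname{Tr}((\nabla v)^2)=\frac{\|f\|^2+(n-\hat s)h_b^2}V+O(\epsilon).
$$

*Step 2: the limit for fixed $b$.* By (B.2), $\delta(v)=O_P(1)$, so $\delta(f)=O_P(\|f\|)$. With (D.1), this gives
$$
z^\top f=\delta(f)+\operatorname{Tr}J=-(n-\hat s)h_b+O_P(\epsilon\sqrt n\|f\|).
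$$
Define the norm $|y|_z^2=\|y\|^2+(z^\top y)^2/(n-\hat s)$. The last display shows that both $\|f\|^2+(n-\hat s)h_b^2$ and $|f|_z^2$ equal $(1+o_P(1))V$. Lemma C.1, applied to $\chi v$, now yields
$$
b^\top\xi/|Fb|_z\xrightarrow{d}\mathcal N(0,1). \tag{D.2}
$$

*Step 3: the random contrast.* Let $\hat b=(I_T-\hat A/n)^{-1}b$. The pivot in the theorem equals $\hat b^\top\xi/|F\hat b|_z$, and it is unchanged by positive scaling of $\hat b$. For $T=1$, $\hat b$ is a positive multiple of $b$, and the proof is complete.

In the case $s/n\to0$, (2.2) gives
$$
\big(1-\operatorname{Tr}(I_n-R)/n\big)\hat b=b+d,\qquad d=U^\top A_0U\hat b/n .
$$
Since $\|Ud\|\le C(s/n)\|U\hat b\|$, we have $\|U\hat b\|\le2\|Ub\|$ for large $n$. By (B.6),
$$
\|d\|\le C\sqrt s\,\|Ub\|/n\le C\epsilon\|f\|/\mu .
$$
Thus $|Fd|_z\le C\epsilon\|f\|$ by (B.3), and $d^\top\xi=O_P(\epsilon\|f\|)$ by Lemma B.3. Replacing $b$ by $b+d$ changes the ratio in (D.2) by $o_P(1)$. ∎

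**Proof of Proposition 3.2.** Let $a$ have $s$ entries equal to $s^{-1/2}$ and the others zero. Take $B^*=\vartheta\sigma ae_1^\top$, so that $Y=E+\vartheta\sigma ze_1^\top$. Gaussian concentration and a union bound give
$$
\max_j\|E^\top x_j\|\le(1+o_P(1))\sigma\sqrt{nT}. \tag{D.3}
$$
Since $x_j-a_jz$ is independent of $z$, we also have
$$
\max_j|z^\top x_j|\le\|z\|^2/\sqrt s+O_P(\sqrt{n\log p}).
$$
By assumption, $n/\sqrt s=O(\sqrt{nT})$ and $\log p=o(T)$. For a small constant $\vartheta$, it follows that $\max_j\|Y^\top x_j\|<\mu$ with probability tending to one.

On that event $\hat B=0$, $\hat A=0$ and $r=Ee_1+\vartheta\sigma z$. Therefore $(z^\top r)^2/(n\|r\|^2)\to\vartheta^2/(1+\vartheta^2)$ in probability. Theorem 3.1 completes the proof. ∎

## E. Proofs for $\chi^2_T$ limits

Take $\mathcal L$ to be the column space of $E$, and work on $\Omega$. By (B.4), $\Gamma$ is invertible. The vector $\varphi=F\Gamma^{-1}h$ satisfies
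$$
\|\varphi\|=\|\Gamma^{-1/2}h\|\le\sqrt{8/n}.
$$
By Lemma B.2, $\partial_iP=\dot P_i(\theta^*)$. Thus $\zeta:=\zeta(\theta^*)=\delta(P)$ and $\mathcal Q(\theta^*)=\|\zeta\|^2-\kappa_P$. The formula for $\dot P_i$ gives
$$
b^\top F^\top\zeta=z^\top Fb-\operatorname{Tr}(P^\perp J(b)),\qquad P^\perp\zeta=-\sum_iP^\perp\dot F_i\Gamma^{-1}F^\top e_i. \tag{E.1}
$$

### E.1. Proof of Theorem 4.1

Let $\beta=\sqrt{T/n}+\epsilon_0$ in case (i), and $\beta=\sqrt{T/n}$ in case (ii). Then $\beta\to0$. Put
$$
\rho=\max_j\|\Gamma^{-1/2}U^\top e_j\|,\qquad\Theta=D(Uh)Z^\top-D(Z^\top w)UF^\top .
$$
By (B.6), $\rho\le C\sqrt n/\mu$. Since $\|h\|\le\|F\|_{op}\|\varphi\|$, we have $\|\Theta\|_{op}\le C\|F\|_{op}/\sqrt n$.

In case (ii), the bounds (B.3), (B.4) and $sL\le n$ also give
$$
\|\Gamma^{-1/2}\|_{op}+\rho\le\frac C{\sigma\sqrt n},\qquad\|F\|_F\le C\sigma\sqrt{nT}. \tag{E.2}
$$
Using (B.7), we obtain in both cases
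$$
\rho\|\Theta\|_{op}\le C\beta,\qquad\|K(b)\|_*\le C\beta\|Fb\|. \tag{E.3}
$$

*Step 1: the derivative of $P$.* For $y\in\mathbb R^n$, the matrix with columns $\dot F_i^\top y$ is
$$
-hy^\top R-\big(y^\top(I_n-R)w\big)F^\top+U^\top D(Z^\top y)W\Theta. \tag{E.4}
$$
After multiplication by $\Gamma^{-1/2}$, its three terms have Frobenius norms at most $\|\varphi\|\|y\|$, $C\sqrt{T/n}\|y\|$ and $C\rho\|\Theta\|_{op}\|y\|$. Hence
$$
\sum_i\|\Gamma^{-1/2}\dot F_i^\top y\|^2\le C\beta^2\|y\|^2,\qquad\|P^\perp\zeta\|\le C\beta\sqrt T. \tag{E.5}
$$
The second bound follows from the first by (E.1) and the Cauchy–Schwarz inequality, since $\|\Gamma^{-1/2}F^\top\|_F^2=T$.

For $b=\Gamma^{-1}F^\top y$ we have $Fb=Py$ and $h^\top b=\varphi^\top y$. By (B.5), (B.6), (E.3) and (E.5),
$$
\begin{aligned}
y^\top G_Py&=\|P^\perp J(b)\|_F^2+\sum_i\|\Gamma^{-1/2}\dot F_i^\top P^\perp y\|^2\\
&\le Cn(\varphi^\top y)^2+C\big(\beta^2+n\|h\|^2/\mu^2\big)\|y\|^2 .
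\end{aligned}\tag{E.6}
$$
In particular $\|G_P\|_{op}\le C$, and so $\|\zeta\|^2=O_P(T)$ by Proposition C.3.

We claim that
$$
n\|h\|^2/\mu^2=o_P(1),\qquad n\|\varphi\|^2=o_P(T). \tag{E.7}
$$
In case (i), these quantities are at most $Cs/n$ and $8$. In case (ii), they are at most $C\|h\|^2/(\sigma^2T)$ and $C\|h\|^2/\sigma^2$, by $\mu\ge c\|E\|_F$ and (E.2). It follows from (E.6) and (E.7) that $\operatorname{Tr}G_P=2\operatorname{Tr}(PG_P)=o_P(T)$.

*Step 2: the direction $\varphi$.* Differentiate $F^\top\varphi=h$ and $P\varphi=\varphi$. By (B.5),
$$
F^\top\partial_i\varphi=-\dot F_i^\top(w+\varphi)-w_ih,\qquad P^\perp\partial_i\varphi=(\partial_iP)\varphi .
$$
By (E.5) and (E.6), $\|P\nabla\varphi\|_F\le C\beta/\sqrt n$ and $\|\nabla\varphi\|_F\le C/\sqrt n$. Then (A.1) and (B.2) give
$$
\sqrt n\,\varphi^\top\zeta=\sqrt n\,\big(\delta(\varphi)+\operatorname{Tr}(P\nabla\varphi)\big)=O_P(1+\beta\sqrt T).
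$$
By passing to subsequences, we may assume that $T\to\infty$ or that $T$ is constant. In the first case, the last display gives $n(\varphi^\top\zeta)^2=o_P(T)$. In the second, the same conclusion follows from (E.7).

By (E.6), $\zeta^\top G_P\zeta=o_P(T)$. Proposition C.3 now gives the expansion in (4.1). Along either kind of subsequence, $(\chi^2_T-q_{T,\alpha})/\sqrt T$ has a continuous limit law. The coverage statement follows.

*Step 3: the shape of the region.* Put $d=\theta^*-\theta$ and $|d|_\Gamma=\|\Gamma^{-1/2}d\|$. Replacing $\theta^*$ by $\theta$ adds $-(b^\top d)I_n+N(b,d)$ to $J(b)$, and the identities (E.1) remain valid.

Since $\|d\|\le C\mu|d|_\Gamma$, (B.6) gives $\|N(b,d)\|_F\le C\sqrt n\,|d|_\Gamma\|Fb\|$. This matrix has rank at most $\hat s$, so (E.1) yields
$$
\big\|\Gamma^{-1/2}F^\top(\zeta(\theta)-\zeta)-n\Gamma^{-1/2}d\big\|\le C(\sqrt{sn}+T)\,|d|_\Gamma. \tag{E.8}
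$$
Summing the squared Frobenius bounds over $b=\Gamma^{-1/2}e_t$ gives
$$
\sum_i\|\dot P_i(\theta)-\dot P_i(\theta^*)\|_F^2\le CnT|d|_\Gamma^2 .
$$
The change in (E.4) is $-dy^\top R+U^\top D(Z^\top y)WD(Ud)Z^\top$. Arguing as for (E.5),
$$
\|P^\perp(\zeta(\theta)-\zeta)\|^2\le CT(|d|_\Gamma+\rho\|d\|)^2\le CnT|d|_\Gamma^2 .
$$
The double sum in $\mathcal Q(\theta)$ is at most $\sum_i\|\dot P_i(\theta)\|_F^2$ in absolute value. Consequently, uniformly in $\theta$,
$$
\big|\mathcal Q(\theta)-\|P\zeta(\theta)\|^2\big|\le CnT|d|_\Gamma^2+o_P(T). \tag{E.9}
$$
For $c_0$ small and $n$ large, (E.8) shows that the affine map $\theta\mapsto F^\top\zeta(\theta)$ is a bijection. Let $\tilde\theta$ be its zero. Then (E.8) gives
$$
\|P\zeta(\theta)\|=\big(1+O(\sqrt{s/n}+T/n)\big)\,n|\theta-\tilde\theta|_\Gamma .
$$
In particular $n|\theta^*-\tilde\theta|_\Gamma=O_P(\sqrt T)$. Hence $nT|d|_\Gamma^2\le2nT|\theta-\tilde\theta|_\Gamma^2+O_P(T^2/n)$, and (E.9) proves (4.2). The last assertion of the theorem follows because $q_{T,\alpha}/T$ is bounded away from zero. ∎

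### E.2. Proof of Proposition 4.2

(a) By (B.3), $\|h\|\le C\sqrt s\mu/n$. For a second bound, use $(nI_T-\hat A)h=\xi-F^\top z$. We have $\|\hat A\|_{op}\le n/2$ and $\|\xi\|=O_P(\mu)$, while (2.1) gives $\|F^\top z\|\le\mu\|\Sigma^{-1}a\|_1$. Since $\|\Sigma^{-1}a\|_1\ge c$,
$$
\|h\|^2=O_P\big(\min\{s,\|\Sigma^{-1}a\|_1^2\}\,\mu^2/n^2\big).
$$
The claim follows from $\mu^2\le C_0\sigma^2n(T+L)$.

(b) The bound on $\|H\|_F$ in (B.3) uses only the condition on $\Xi$ and the first condition in (B.1). These define an event $\Omega'$ that does not depend on $a$. We have
$$
\sum_j\mathbb E\big[1_{\Omega'}\|H^\top e_j\|^2\big]\le C\sigma^2s(T+L)/n\le C\sigma^2T .
$$
At most $k_n$ terms of the sum exceed $C\sigma^2T/k_n$. For the other indices, Markov's inequality gives (ii). ∎

### E.3. Proof of Theorem 4.3

Case (ii) of Theorem 4.1 holds by Proposition 4.2(a), so we may use the bounds above with $\beta=\sqrt{T/n}$. Put $\pi=s(T+L)/n$. The hypotheses imply $s\pi/n\to0$ and $\pi/\sqrt n\to0$.

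*Step 1: the term $\kappa_P$ is negligible.* Write
$$
J(b)=-(h^\top b)R-(I_n-R)w(Fb)^\top+ZD(Ub)W\Theta,
$$
and sum its squared Frobenius norm over $b=\Gamma^{-1/2}e_t$. Since $\|F\|_{op}^2\le C\sigma^2n(1+\pi)$, we obtain
$$
\operatorname{Tr}G_P\le C\big(n\|\varphi\|^2+T/n+s\rho^2\|\Theta\|_{op}^2\big)\le Cn\|\varphi\|^2+o(1).
$$
Also $n\|\varphi\|^2\le C\sqrt n\|\varphi\|\le C\|h\|/\sigma=o_P(\sqrt T)$. By (4.1), $\|\zeta\|^2=\chi^2_T+o_P(\sqrt T)$.

*Step 2: an auxiliary vector.* Let $y=\zeta-(T/n)z$. By (A.1), $z^\top\zeta=T+\delta(Pz)$. Since $\|G_P\|_{op}\le C$, (B.2) gives $\delta(Pz)=O_P(\sqrt n)$. Therefore
$$
\|y\|^2=\|\zeta\|^2-T^2/n+O_P(T/\sqrt n)=(1-T/n)\chi^2_T+o_P(\sqrt T). \tag{E.10}
$$

*Step 3: comparison with $\xi$.* By (E.1), (B.5) and the definition of $\xi$,
$$
b^\top\big(F^\top y-(1-T/n)\xi\big)=\operatorname{Tr}\big(PN(b,h)\big)-\tfrac Tn\operatorname{Tr}N(b,h)+\operatorname{Tr}\big(P^\perp K(b)\big).
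$$
We bound the three terms in turn. By (2.1) and (E.2),
$$
\operatorname{Tr}(PP_{\hat S})\le C\|PX_{\hat S}\|_F^2/n\le Cs\rho^2\mu^2/n\le C\pi .
$$
Hence $\|PZ\|_F^2\le C\pi$, and
$$
|\operatorname{Tr}(PN(b,h))|\le C\pi|h^\top b|+C\sqrt\pi\,\|Ub\|\|h\|\le C\big(\pi/\sqrt n+\sqrt{s\pi/n}\big)\|Fb\|.
$$
The second term is at most $(T/n)\sqrt{\hat s}\|N(b,h)\|_F\le C\pi\|Fb\|/\sqrt n$ in absolute value. The third is at most $C\beta\|Fb\|$ by (E.3).

Taking the supremum over $\|Fb\|=1$ gives
$$
(1-T/n)\|\Gamma^{-1/2}\xi\|=\|Py\|+o(1).
$$
With (E.10), this proves the stated expansion for $\Delta=\|P^\perp y\|^2/(1-T/n)$. By (E.5) and $\|z\|<2\sqrt n$, we have $\Delta\le CT^2/n$. This is $o(\sqrt T)$ when $T=o(n^{2/3})$. The coverage claims follow as in Section E.1.

*Step 4: sharpness.* In the stated example, (D.3) shows that $\hat B=0$ with probability tending to one. Then $F=E$ and $\xi=E^\top z$. The variable $z^\top E(E^\top E)^{-1}E^\top z$ has the $\chi^2_T$ distribution, so the coverage is
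$$
\mathbb P\big((1-T/n)\chi^2_T\le q_{T,\alpha}\big)+o(1).
$$
The central limit theorem for $\chi^2_T$ gives the stated limit. ∎

## F. Proof for unknown covariance

**Proof of Theorem 4.4.** Put $\varrho=\hat\tau/\tau$ and $y=\tau X(\hat m-m)$. Since $m_j$ is bounded above and below, $\varrho=1+o_P(T^{-1/2})$. By (2.1) and (E.2),
$$
\|Py\|=\|\Gamma^{-1/2}F^\top y\|\le\frac{C\mu}{\sigma\sqrt n}\|\hat m-m\|_1\le C\sqrt{T+L}\,\|\hat m-m\|_1=o_P(1).
$$
The substitution replaces $(z,h,w)$ by $(\varrho(z+y),\varrho h,\varrho w)$. It leaves $F$, $P$ and $\hat A$ unchanged. It therefore replaces
$$
\zeta\ \text{ by }\ \varrho(\zeta+Py),\qquad\kappa_P\ \text{ by }\ \varrho^2\kappa_P,\qquad\xi\ \text{ by }\ \varrho(\xi+F^\top y).
$$
Under the respective hypotheses, $\|\zeta\|^2$, $\kappa_P$ and $\|\Gamma^{-1/2}\xi\|^2$ are $O_P(T)$. Each quadratic pivot thus changes by $o_P(\sqrt T)$.

For the normal pivot, $r$ lies in the range of $P$, so $|y^\top r|\le\|Py\|\|r\|=o_P(\hat v)$. Its numerator and denominator both change by $o_P(\hat v)$.

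Finally, (4.3) and the stated $\ell_1$ rate imply the hypothesis on $\hat m$. Since $\|\Sigma^{-1}a\|_1^2\le Cs_\Omega$, condition (4.3) also implies the condition of Proposition 4.2(a). Case (ii) of Theorem 4.1 therefore applies. ∎
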